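\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Minimal orders and message dimensions of distributed observers for linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many states each node of a sensor network must keep, and how many signals it must transmit, for all nodes to estimate the state of a linear time-invariant (LTI) plant. For any plant, directed graph and decay rate, two families of cut inequalities are necessary and sufficient for the existence of an LTI distributed observer with prescribed local orders and message dimensions. This identifies the minimal order of a distributed observer on a given graph, a problem left open by Han, Trentelman, Wang and Shen. For example, let the plant be observable and of order $n$, with a cyclic state matrix, and let the graph be strongly connected. Then scalar messages suffice for every decay rate. Alternatively, local order $\lceil n/(\kappa+1)\rceil$ suffices if every node receives the states of at least $\kappa$ others. Whenever an observer exists, one can be computed from random gains and a single Sylvester equation.
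\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{istributed} state estimation arises when a plant is monitored by $N$ sensor nodes, none of which measures enough to reconstruct the $n$-dimensional state on its own. Every node runs a local observer and sends messages along the edges of a directed graph, and every local estimate has to converge to the plant state. Two basic costs of such a scheme are the orders of the local observers and the dimensions of the messages.

When these costs are ignored, existence is well understood. Park and Martins \cite{Park2017} and Wang and Morse \cite{Wang2018} used decentralized control theory to obtain observers of total order $Nn+N-1$. Designs based on observability decompositions appear in \cite{Kim2016,Mitra2018}. Our starting point is the main theorem of Han, Trentelman, Wang and Shen \cite{Han2019}. For an observable plant and a strongly connected graph, it gives any decay rate with local observers of order $n$ that exchange $n$-dimensional estimates. The same authors lowered the order at each node by the rank of its output matrix, and asked for the minimal order over all distributed observers on a given graph \cite{Han2018}. Wang and Morse also name small orders and reduced communication as design goals, without pursuing them \cite[Sec.~IV]{Wang2018}. Later work has treated decentralized tuning \cite{Kim2020}, switching graphs \cite{Koo2026} and discrete time \cite{Fattore2026,Zhao2026}. To our knowledge, the minimal order problem has remained open.

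A second line of work concerns communication. Observers that exchange projected estimates or other compressed data are studied in \cite{Ugrinovskii2013,Nozal2019,Yan2022}. Pajic et al.\ \cite{Pajic2013} showed that a network of scalar nodes, combined with dynamic controllers at the actuators, can stabilize a plant if its connectivity is large enough relative to the geometric multiplicities of the unstable eigenvalues. Park and Sahai \cite{ParkSahai2013} proved an algebraic min-cut theorem for LTI networks and related it to stabilizability. Alexandru et al.\ \cite{Alexandru2018} studied when a plant, augmented with one scalar state per sensor, is observable from every sensor. These three papers are the closest precedents for our eigenvalue condition \eqref{C2}. They concern whether enough information reaches a receiver, and do not constrain the memory that the receiver uses to decode it. In our problem every state is counted, and the same states must serve for relaying and for decoding.

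In this note we characterize all feasible combinations of local orders, message dimensions and decay rate (Theorem~\ref{main}). The class of observers is the general one formulated in \cite{Wang2018}, with channel constraints added. Neither observability nor connectivity is assumed. The theorem has the following consequences.
\begin{itemize}
\item The minimal order is the value of an explicit integer program (Corollary~\ref{order}).
\item Under the hypotheses of \cite{Han2019}, the local order $n$ can be divided by one plus the smallest in-degree, provided it stays at or above the geometric multiplicities of the eigenvalues (Corollary~\ref{degree}). In particular, the order in \cite{Han2018} is in general not minimal.
\item Under the same hypotheses, the orders of \cite{Han2019} and \cite{Han2018} can be attained with messages whose dimension is at most the largest geometric multiplicity. We find the least dimension exactly (Corollary~\ref{compress}).
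\end{itemize}

Following Luenberger \cite{Luenberger1964}, we view the network as a stable filter whose state tracks a linear image of the plant state. The resulting design equations are those of \cite[Sec.~II]{Wang2018}. The use of generic gains comes from decentralized control \cite{Anderson1981} and network coding \cite{Koetter2003,ParkSahai2013}. The main new step is Lemma~\ref{key}. It shows that if no eigenvector is hidden from any node, and every node has enough independent signals, then generically every node can recover the whole state by a static map.

\section{Preliminaries and Problem Formulation}

\subsection{Preliminaries}

\noindent\emph{Notation}:
We write $\col(\cdot)$ and $\row(\cdot)$ for vertical and horizontal concatenation, $\sigma(M)$ for the spectrum of $M$, and $M^\dagger$ for its Moore--Penrose inverse. Empty matrices are allowed. For matrices or vectors $M_j$ and an index set $S$, we put $M_S:=\col(M_j)_{j\in S}$. A property of real parameters is \emph{generic} if it holds outside the zero set of a nonzero polynomial. The polynomial may have complex coefficients; its real zero set is still closed and of measure zero.

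The network is a weighted directed graph $\mathcal G$ without loops on $\mathcal N=\{1,\dots,N\}$. We have $a_{ij}>0$ if node $i$ receives from node $j$, and $a_{ij}=0$ otherwise. For $S\subseteq\mathcal N$, let
\[
S^c:=\mathcal N\setminus S,\qquad
\partial S:=\{j\in S^c\mid a_{ij}>0\text{ for some }i\in S\},\qquad
\bar S:=S\cup\partial S .
\]
We also write $\mathcal N_i:=\{i\}\cup\partial\{i\}$.

The following rank formula is known from the theory of fixed modes \cite{Anderson1981}; see also \cite{ParkSahai2013}. We include its short proof.

\begin{lemma}\label{AC}
Let $M$, $P_j$, $Q_j$, $j=1,\dots,k$, be complex matrices of compatible sizes. Then
\[
\max_{X_1,\dots,X_k}\rank\Big(M+\sum_{j=1}^kP_jX_jQ_j\Big)
=\min_{T\subseteq\{1,\dots,k\}}\rank
\begin{bmatrix}M&\row(P_j)_{j\notin T}\\ Q_T&0\end{bmatrix}.
\]
The maximum is taken over complex matrices, and it is attained by generic real ones.
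\end{lemma}

\begin{proof}
The last assertion holds because minors are polynomials. Let $k=1$, and let $M'=M+P_1X_1Q_1$ have maximal rank. This rank is at most $\rank[M'\ P_1]=\rank[M\ P_1]$ and at most $\rank\col(M',Q_1)=\rank\col(M,Q_1)$. Suppose both inequalities are strict. Then $P_1$ has a column $p$ outside the column space of $M'$, and $Q_1$ has a row $q$ outside its row space. Thus $M'+pq$ has larger rank than $M'$, a contradiction.

For $k>1$, maximizing over $X_k$ gives the smaller of the ranks of
\[
[M\ P_k]+\sum_{j<k}P_jX_j[Q_j\ 0]
\quad\text{and}\quad
\col(M,Q_k)+\sum_{j<k}\col(P_j,0)X_jQ_j .
\]
Generic $X_1,\dots,X_{k-1}$ maximize both ranks at once, so the formula follows by induction.
\end{proof}

\subsection{Problem formulation}

The plant and the measurement of node $i$ are
\begin{equation}\label{plant}
\dot x=Ax,\qquad y_i=H_ix,\qquad i\in\mathcal N,
\end{equation}
with $x\in\mathbb R^n$. We put $H:=H_{\mathcal N}$. Node $i$ has a state $z_i\in\mathbb R^{\nu_i}$ and transmits a message $q_i\in\mathbb R^{m_i}$, where $\nu_i,m_i\geq0$. We write $\nu(S):=\sum_{i\in S}\nu_i$, and call $\nu:=\nu(\mathcal N)$ the total order. Node $i$ receives
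\begin{equation}\label{channel}
u_i=\sum_{j=1}^NB_{ij}q_j ,
\end{equation}
where the real matrices $B_{ij}$ are given and $B_{ij}=0$ whenever $a_{ij}=0$. This is the linear channel model of \cite{Avestimehr2011,ParkSahai2013}. We denote the block matrix $[B_{ij}]_{i\in S,\,j\in T}$ by $B_{S,T}$. Two cases are of special interest.
\begin{itemize}
\item In the \emph{broadcast channel}, $u_i=\col(q_j)_{j\in\partial\{i\}}$. Here $\rank B_{S,T^c}=\sum_{j\in\partial S\setminus T}m_j$ for $S\subseteq T$.
\item In the \emph{weighted-sum channel} of dimension $m$, all $m_j$ equal $m$ and $u_i=\sum_ja_{ij}q_j$.
\end{itemize}

With $w_i:=\col(z_i,y_i,u_i)$, the local observer at node $i$ is
\begin{equation}\label{obs}
\dot z_i=G_iw_i,\qquad q_i=C_iz_i+D_iy_i,\qquad \hat x_i=E_iw_i .
\end{equation}
The real matrices $G_i$, $C_i$, $D_i$ and $E_i$ are to be designed. We call $[C_i\ D_i]$ the \emph{encoder} of node $i$. The observer has \emph{local outputs} if each $\hat x_i$ depends on $z_i$ and $y_i$ only.

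The broadcast channel with $q_i=\col(z_i,y_i)$ gives exactly the general distributed observer of \cite[Eqs.~(3), (4)]{Wang2018}. The observers of \cite{Han2019,Han2018} have local outputs and use the weighted-sum channel of dimension $n$.

\begin{defin}
Let $\alpha\geq0$. The observer \eqref{obs} achieves \emph{omniscience at rate $\alpha$} if $e^{\alpha t}(\hat x_i(t)-x(t))\to0$ as $t\to\infty$, for every $i\in\mathcal N$ and all initial states of \eqref{plant} and \eqref{obs}.
\end{defin}

For $\alpha=0$ this is the asymptotic omniscience of \cite{Park2017}. Internal stability is not part of the definition and is not used in our lower bounds, but the observers we construct have it.

Let $z:=z_{\mathcal N}$, and define $J_i$ by $z_i=J_iz$. Then $w_i=\Phi_iz+\Psi_ix$, where
\[
\Phi_i:=\col\Big(J_i,\ 0,\ \sum_jB_{ij}C_jJ_j\Big),\qquad
\Psi_i:=\col\Big(0,\ H_i,\ \sum_jB_{ij}D_jH_j\Big).
\]
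These matrices depend on the encoders but not on $G:=(G_1,\dots,G_N)$. The network obeys
\begin{equation}\label{global}
\dot z=Fz+\Gamma x,\qquad F:=\col(G_i\Phi_i)_{i\in\mathcal N},\qquad \Gamma:=\col(G_i\Psi_i)_{i\in\mathcal N}.
\end{equation}
Subtracting $\beta[I\ 0\ 0]$ from every $G_i$ replaces $F$ by $F-\beta I$ and leaves $\Gamma$ unchanged. In particular, $F$ can be any real multiple of the identity. For a matrix $U$ with $n$ rows, we put
\[
W_i(U):=[\Phi_i\ \ \Psi_iU],\qquad W_S(U):=[\Phi_S\ \ \Psi_SU].
\]

Finally, fix $\alpha\geq0$ and let $\Lambda:=\{\lambda\in\sigma(A)\mid\mathrm{Re}\,\lambda\geq-\alpha\}$. Let $\mathcal X\subseteq\mathbb R^n$ be the spectral subspace of $A$ belonging to $\Lambda$, and let $d$ be its dimension. Choose a basis matrix $V\in\mathbb R^{n\times d}$ of $\mathcal X$, and define $A_\alpha$ by $AV=VA_\alpha$. For an eigenvalue $\lambda$, the eigenspace $\mathcal X_\lambda:=\ker(\lambda I-A)\subseteq\mathbb C^n$ has dimension $g_\lambda$ and basis matrix $V_\lambda$. For all large $\alpha$ we have $\Lambda=\sigma(A)$ and $\mathcal X=\mathbb R^n$.

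\section{Main Results}

We first keep the encoders fixed. The four lemmas below show that an observer with these encoders exists if and only if
\begin{align}
\rank W_i(V)&\geq d &&\text{for all } i\in\mathcal N,\label{R1}\\
\rank W_S(V_\lambda)&\geq\nu(S)+g_\lambda &&\text{for all }\emptyset\neq S\subseteq\mathcal N,\ \lambda\in\Lambda .\label{R2}
\end{align}
Optimizing over the encoders will then give the main theorem.

\begin{lemma}\label{nec}
If \eqref{obs} achieves omniscience at rate $\alpha$, then \eqref{R1} and \eqref{R2} hold. If it also has local outputs, then
\begin{equation}\label{L1}
\nu_i\geq\dim(\mathcal X\cap\ker H_i)\qquad\text{for all } i\in\mathcal N .
\end{equation}
\end{lemma}

\begin{proof}
Each error $\hat x_i-x$ is a finite sum of terms $c\,t^ke^{\mu t}$. By omniscience, only exponents with $\mathrm{Re}\,\mu<-\alpha$ occur.

Let $\mathcal Y$ be the spectral subspace of $\left[\begin{smallmatrix}F&\Gamma\\0&A\end{smallmatrix}\right]$ for the half-plane $\mathrm{Re}\,s\geq-\alpha$. For initial states in $\mathcal Y$, the errors vanish identically. The projection $(z,x)\mapsto x$ is surjective and intertwines this matrix with $A$, so it maps $\mathcal Y$ onto $\mathcal X$. Choose $Z$ such that the columns of $\col(Z,V)$ lie in $\mathcal Y$. Then
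\[
E_iW_i(V)\col(Z,I_d)=V,
\]
which gives \eqref{R1}. With local outputs, the same identity shows that $\col(J_iZ,H_iV)$ has rank $d$. Hence $\nu_i\geq d-\rank H_iV$, which is \eqref{L1}.

To prove \eqref{R2}, fix $S$, $\lambda$ and $i\in S$, and put $r:=\rank W_S(V_\lambda)-\nu(S)$. The rows of $[J_S\ 0]$ are $\nu(S)$ independent rows of $W_S(V_\lambda)$. Complete them to a basis of its row space by the $r$ rows of a matrix $R$. Consider the complex solution with $z(0)=0$ and $x(t)=e^{\lambda t}V_\lambda\xi$, and put $v(t):=R\col(z(t),e^{\lambda t}\xi)\in\mathbb C^r$. Then $w_S$ is a fixed linear function of $z_S$ and $v$. Therefore
\[
\dot z_S=F'z_S+G'v,\qquad \hat x_i=C'z_S+D'v,\qquad z_S(0)=0,
\]
with constant matrices that do not depend on $\xi$.

Let $P(s)$ be the $n\times r$ transfer matrix of this system. The Laplace transform of $v$ is $Q(s)\xi$ for a rational $r\times g_\lambda$ matrix $Q$. So the transform of $\hat x_i-x$ is
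\[
\big(P(s)Q(s)-(s-\lambda)^{-1}V_\lambda\big)\xi .
\]
Since $\mathrm{Re}\,\lambda\geq-\alpha$, it has no pole at $\lambda$, whatever $\xi$ is. Thus $(s-\lambda)P(s)Q(s)\to V_\lambda$ as $s\to\lambda$. A limit of matrices of rank at most $r$ has rank at most $r$, so $g_\lambda\leq r$.
\end{proof}

We turn to sufficiency. For generic $G$ we have $\sigma(F)\cap\Lambda=\emptyset$, because this holds when $F$ is a suitable multiple of $I$. The Sylvester equation
\begin{equation}\label{syl}
ZA_\alpha-FZ=\Gamma V
\end{equation}
then has a unique solution $Z\in\mathbb R^{\nu\times d}$, which is a rational function of $G$. Define
\begin{equation}\label{Oi}
O_i:=\Phi_iZ+\Psi_iV .
\end{equation}
On the invariant subspace where $x=V\xi$ and $z=Z\xi$, node $i$ sees $w_i=O_i\xi$. Our aim is to make every $O_i$ injective. We begin with eigenvectors.

\begin{lemma}\label{eig}
Assume \eqref{R2}. For generic $G$, none of the subspaces $\ker O_i\subseteq\mathbb C^d$ contains an eigenvector of $A_\alpha$.
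\end{lemma}

\begin{proof}
Fix $i\in\mathcal N$ and $\lambda\in\Lambda$, and put $X_j:=G_j-\lambda[I\ 0\ 0]$. Then
\begin{equation}\label{pbh}
\begin{bmatrix}F-\lambda I&\Gamma V_\lambda\\ \Phi_i&\Psi_iV_\lambda\end{bmatrix}
=\begin{bmatrix}0\\W_i(V_\lambda)\end{bmatrix}
+\sum_{j=1}^N\begin{bmatrix}J_j^{\top}\\0\end{bmatrix}X_jW_j(V_\lambda).
\end{equation}
By Lemma~\ref{AC} and \eqref{R2}, the maximal rank of this matrix over complex $G$ is
\[
\min_{T\subseteq\mathcal N}\big\{\nu(T^c)+\rank W_{T\cup\{i\}}(V_\lambda)\big\}\geq\nu+g_\lambda .
\]
Some minor of order $\nu+g_\lambda$ is therefore a nonzero polynomial in $G$. So for generic real $G$, the matrix \eqref{pbh} is injective for all $i$ and $\lambda$.

Suppose that $A_\alpha v=\lambda v$ and $O_iv=0$, and write $Vv=V_\lambda\xi$. By \eqref{syl} and \eqref{Oi}, the vector $\col(Zv,\xi)$ lies in the kernel of \eqref{pbh}. Hence $\xi=0$ and $v=0$.
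\end{proof}

The kernel of $O_i$ need not be $A_\alpha$-invariant, so Lemma~\ref{eig} alone does not make it zero. We will show that a nonzero generic kernel at one node forces a nonzero kernel at a successor node. Following successors around a cycle produces a kernel that is invariant under a function of $A_\alpha$, and this will be enough.

\begin{lemma}\label{key}
Assume \eqref{R1} and \eqref{R2}.
\begin{itemize}
\item[(a)] For generic $G$, every $O_i$ has full column rank $d$.
\item[(b)] If $p$ is a nonzero polynomial on $\mathbb R^{\nu\times d}$, then $p(Z)\neq0$ for generic $G$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. If $\nu=0$, then $O_i=W_i(V)$ and the lemma follows from \eqref{R1}. Assume $d,\nu\geq1$. Differentiating \eqref{syl} shows that the derivative $Z'$ of $Z$ in a direction $(G_1',\dots,G_N')$ is the solution of
\begin{equation}\label{der}
Z'A_\alpha-FZ'=\col(G_j'O_j)_{j\in\mathcal N}.
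\end{equation}

\emph{Step 1: choice of a base point.}
Let $\Delta\subset\mathbb C$ be a closed disc with $\Lambda$ in its interior. Call a function $h$, holomorphic near $\Delta$, \emph{separating} if it is injective on $\Lambda$ and neither $h$ nor its derivative vanishes at a point of $\Lambda$. Choose a real $\beta$ with $-\beta\notin\Delta$ such that
\[
(\lambda+\beta)^k\neq(\mu+\beta)^k\qquad\text{for all distinct }\lambda,\mu\in\Lambda\text{ and }1\leq k\leq N .
\]
These inequalities exclude only finitely many $\beta$. The functions $(s+\beta)^{-k}$, $1\leq k\leq N$, are then separating. By Cauchy's estimates, being separating is preserved under small uniform perturbations on $\Delta$. Hence there is $\delta>0$ with the following property:
\begin{itemize}
\item[($*$)] If $1\leq k\leq N$ and $f_1,\dots,f_k$ are holomorphic near $\Delta$ and differ from $(s+\beta)^{-1}$ by less than $\delta$ on $\Delta$, then $f_1\cdots f_k$ is separating.
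\end{itemize}
Consider the gains $G$ for which $\sigma(F)\cap\Delta=\emptyset$ and
\begin{equation}\label{near}
\max_{s\in\Delta}\big\|(sI-F)^{-1}-(s+\beta)^{-1}I\big\|_1<\delta ,
\end{equation}
where $\|\cdot\|_1$ is the largest absolute column sum. They form an open set, which is nonempty because $F=-\beta I$ is possible. Fix a $G$ in this set at which the conclusion of Lemma~\ref{eig} holds and every $O_i$ attains its maximal rank as a function of $G$. Both requirements are generic. Put $\mathcal K_i:=\ker O_i\subseteq\mathbb C^d$. To prove (a), it suffices to show that every $\mathcal K_i$ is zero.

\emph{Step 2: propagation of kernels.}
Suppose $\mathcal K_i\neq0$. We claim that there are a node $j$ and a function $f_i$, holomorphic near $\Delta$ and differing from $(s+\beta)^{-1}$ by less than $\delta$ on $\Delta$, such that
\begin{equation}\label{prop}
f_i(A_\alpha)\mathcal K_i\subseteq\mathcal K_j .
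\end{equation}

By \eqref{R1}, $\rank O_i<d\leq\rank W_i(V)$. So there is a real row vector $\varphi$ with $\varphi O_i=0$ and $\varphi W_i(V)\neq0$. The row $\psi:=\varphi\Phi_i$ is nonzero, since otherwise also $\varphi\Psi_iV=\varphi O_i-\psi Z=0$. Scale $\varphi$ so that $\psi_l=1=\max_k|\psi_k|$ for some $l$. Let $e_l$ be the $l$th unit vector of $\mathbb R^\nu$, and let $j$ be the node that owns the $l$th coordinate of $z$. Thus $e_l=J_j^{\top}b$ for a unit vector $b\in\mathbb R^{\nu_j}$. Put
\[
f_i(s):=\psi(sI-F)^{-1}e_l .
\]
By \eqref{near}, this function differs from $(s+\beta)^{-1}$ by less than $\delta$ on $\Delta$.

Let $\eta$ be any real row vector of the same length as $w_j$, and replace $G_j$ by $G_j+\tau b\eta$. For this direction, the right-hand side of \eqref{der} is $e_l\eta O_j$. Substitution verifies that the solution is
\[
Z'=\frac1{2\pi\mathrm i}\oint(sI-F)^{-1}e_l\,\eta O_j\,(sI-A_\alpha)^{-1}\,ds ,
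\]
where the integral runs counterclockwise over the boundary of $\Delta$. Since $f_i$ is scalar, we obtain
\begin{equation}\label{psiZ}
\psi Z'=\eta O_jf_i(A_\alpha).
\end{equation}

The rank of $O_i(\tau)$ is maximal at $\tau=0$, and hence constant for small $\tau$. Each $v\in\mathcal K_i$ therefore extends to a differentiable curve $v(\tau)$ with $O_i(\tau)v(\tau)=0$. Differentiation at $\tau=0$ gives $\Phi_iZ'v+O_iv'(0)=0$. Multiplying by $\varphi$, we get $\psi Z'v=0$. As $\eta$ is arbitrary, \eqref{psiZ} yields $O_jf_i(A_\alpha)v=0$. This proves \eqref{prop}.

\emph{Step 3: closing a cycle.}
By ($*$), $f_i$ has no zero in $\Lambda$. So $f_i(A_\alpha)$ is invertible and $\mathcal K_j\neq0$. Thus $i\mapsto j$ maps the set of nodes with nonzero kernel into itself. If this set is nonempty, the map has a cycle $i_1,\dots,i_k$ with $1\leq k\leq N$. The function $h:=f_{i_1}\cdots f_{i_k}$ is separating by ($*$), and \eqref{prop} gives
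\[
h(A_\alpha)\mathcal K_{i_1}\subseteq\mathcal K_{i_1}.
\]
Hence $\mathcal K_{i_1}$ contains an eigenvector $v$ of $h(A_\alpha)$, whose eigenvalue is $h(\lambda)$ for some $\lambda\in\Lambda$. Write $h(s)-h(\lambda)=\tilde h(s)(s-\lambda)$. Because $h$ is separating, $\tilde h$ has no zero in $\Lambda$, so $\tilde h(A_\alpha)$ is invertible. It follows that $A_\alpha v=\lambda v$, contradicting the choice of $G$. This proves (a).

\emph{Step 4: proof of (b).}
When all $O_j$ have full column rank, the right-hand side of \eqref{der} can be any real $\nu\times d$ matrix. The map $G\mapsto Z$ then has a surjective derivative, so its image contains a nonempty open set. Consequently $p(Z)$ is a nonzero rational function of $G$.
\end{proof}

Generic properties hold on a dense set, while stability holds on a nonempty open set. We can therefore have both.

\begin{lemma}\label{suff}
Assume \eqref{R1} and \eqref{R2}. Let $G$ be generic with $\sigma(F)\subset\{s\mid\mathrm{Re}\,s<-\alpha\}$. Then \eqref{obs} with $E_i:=VO_i^\dagger$ achieves omniscience at rate $\alpha$. If \eqref{L1} also holds, the same is true for the local outputs given by
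\begin{equation}\label{Eloc}
E_i:=\big[\,V\col(J_iZ,H_iV)^\dagger\ \ \ 0\,\big].
\end{equation}
\end{lemma}

\begin{proof}
For the first choice, $E_iO_i=V$ by Lemma~\ref{key}(a). Under \eqref{L1}, some minor of order $d$ of $\col(J_iZ,H_iV)$ is a nonzero polynomial in $Z$. By Lemma~\ref{key}(b), $E_iO_i=V$ then holds for \eqref{Eloc} as well.

Write $x=V\xi+x_-$, with $x_-$ in the spectral subspace of $A$ complementary to $\mathcal X$, and put $\varepsilon:=z-Z\xi$. Then $\dot\xi=A_\alpha\xi$, and \eqref{global}, \eqref{syl} and \eqref{Oi} give
\[
\dot\varepsilon=F\varepsilon+\Gamma x_-,\qquad \dot x_-=Ax_-,\qquad
\hat x_i-x=E_i\Phi_i\varepsilon+(E_i\Psi_i-I)x_- .
\]
All modes of $(\varepsilon,x_-)$ have real part less than $-\alpha$, which proves the lemma.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let the plant \eqref{plant}, the channel \eqref{channel}, the orders $\nu_1,\dots,\nu_N$ and $\alpha\geq0$ be given. An observer \eqref{obs} achieving omniscience at rate $\alpha$ exists if and only if
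\begin{align}
\nu(T)+\rank B_{\{i\},T^c}&\geq\dim(\mathcal X\cap\ker H_T)
&&\text{for all } i\in T\subseteq\mathcal N,\label{C1}\\
\nu(T\setminus S)+\rank B_{S,T^c}&\geq\dim(\mathcal X_\lambda\cap\ker H_T)
&&\text{for all }\emptyset\neq S\subseteq T\subseteq\mathcal N,\ \lambda\in\Lambda.\label{C2}
\end{align}
One with local outputs exists if and only if \eqref{L1} holds and
\begin{equation}\label{L2}
\rank B_{S,S^c}\geq\dim(\mathcal X_\lambda\cap\ker H_S)
\qquad\text{for all }\emptyset\neq S\subseteq\mathcal N,\ \lambda\in\Lambda .
\end{equation}
Whenever the respective conditions hold, the following steps produce such an observer with probability one, and all its eigenvalues have real part less than $-\alpha$.
\begin{itemize}
\item[1] Compute $V$ and $A_\alpha$.
\item[2] Draw independent standard normal entries for $C_i$, $D_i$ and for matrices $G_i^0$ of the size of $G_i$. Form $\Phi_i$ and $\Psi_i$.
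\item[3] Take an integer $\beta>\alpha+\|\col(G_i^0\Phi_i)_{i\in\mathcal N}\|_1$ and set $G_i:=G_i^0-\beta[I\ 0\ 0]$.
\item[4] Solve the Sylvester equation \eqref{syl}.
\item[5] Set $E_i:=V(\Phi_iZ+\Psi_iV)^\dagger$, or use \eqref{Eloc} if local outputs are required.
\end{itemize}
\end{theorem}

\begin{proof}
Let $S\neq\emptyset$, let $U$ have $n$ rows, and put $\Pi_j:=\diag(J_j,H_jU)$. Up to a permutation of rows,
\[
W_S(U)=\col\Big(\Pi_S,\ \sum_{j=1}^NB_{S,\{j\}}[C_j\ D_j]\Pi_j\Big).
\]
Row operations remove the terms with $j\in S$ from the sum. Apply Lemma~\ref{AC} to the remaining terms, with $M=\col(\Pi_S,0)$, $P_j=\col(0,B_{S,\{j\}})$ and $Q_j=\Pi_j$ for $j\in S^c$. Since $\rank\Pi_T=\nu(T)+\rank H_TU$, we find
\begin{equation}\label{cut}
\rank W_S(U)\leq\min_{S\subseteq T\subseteq\mathcal N}\big\{\nu(T)+\rank H_TU+\rank B_{S,T^c}\big\},
\end{equation}
with equality for generic encoders. Moreover,
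\[
d-\rank H_TV=\dim(\mathcal X\cap\ker H_T),\qquad
g_\lambda-\rank H_TV_\lambda=\dim(\mathcal X_\lambda\cap\ker H_T).
\]
Thus, if \eqref{R1} and \eqref{R2} hold for some encoders, then \eqref{C1} and \eqref{C2} hold. Conversely, \eqref{C1} and \eqref{C2} imply \eqref{R1} and \eqref{R2} for generic encoders. Lemmas~\ref{nec} and~\ref{suff} now give the first equivalence.

For local outputs, \eqref{L1} is necessary by Lemma~\ref{nec}, and \eqref{L2} is the case $T=S$ of \eqref{C2}. Conversely, \eqref{L1} implies \eqref{C1}. It also implies \eqref{C2} for $T\neq S$, because any $j\in T\setminus S$ satisfies
\[
\nu_j\geq\dim(\mathcal X\cap\ker H_j)\geq\dim(\mathcal X_\lambda\cap\ker H_T).
\]
So \eqref{L1} and \eqref{L2} are sufficient by Lemma~\ref{suff}.

Finally, the encoders drawn in step 2 are almost surely generic. Given these encoders, the gains $G_i^0-\beta[I\ 0\ 0]$ almost surely avoid the exceptional set of Lemma~\ref{suff} for all integers $\beta$ simultaneously. Step 3 places $\sigma(F)$ in $\{s\mid\mathrm{Re}\,s<-\alpha\}$, so Lemma~\ref{suff} applies.
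\end{proof}

Condition \eqref{C1} counts the signals available to one node at one instant. Condition \eqref{C2} counts, for one eigenvalue at a time, the signals that can enter a set of nodes. Different eigenvalues do not compete in \eqref{C2}, and the lengths of Jordan chains play no role in it.

Our first corollary solves the minimal order problem.

\begin{corollary}\label{order}
Suppose the message dimensions and the matrices $B_{ij}$ may be chosen freely, subject to the graph $\mathcal G$. Omniscience at rate $\alpha$ is achievable with orders $\nu_1,\dots,\nu_N$ if and only if
\begin{equation}\label{IP}
\nu(\mathcal N_i)\geq\dim(\mathcal X\cap\ker H_{\mathcal N_i}),\qquad
\nu(\partial S)\geq\dim(\mathcal X_\lambda\cap\ker H_{\bar S})
\end{equation}
for all $i\in\mathcal N$, all nonempty $S\subseteq\mathcal N$ and all $\lambda\in\Lambda$. The minimal total order is the minimum of $\sum_i\nu_i$ over the nonnegative integer solutions of \eqref{IP}.
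\end{corollary}

\begin{proof}
For necessity, take $T=\mathcal N_i$ in \eqref{C1} and $T=\bar S$ in \eqref{C2}; the channel terms then vanish. For sufficiency, broadcast $q_j=\col(z_j,y_j)$. Then $\rank W_S(U)=\nu(\bar S)+\rank H_{\bar S}U$, so \eqref{IP} is the same as \eqref{R1} and \eqref{R2}. Apply Lemma~\ref{suff}.
\end{proof}

The next two corollaries have the hypotheses of the main theorem of \cite{Han2019}. Let $g:=\max_{\lambda\in\sigma(A)}g_\lambda$. Thus $g=1$ exactly when $A$ is cyclic, which is the case for generic $A$.

\begin{corollary}\label{degree}
Let $(H,A)$ be observable and $\mathcal G$ strongly connected. Suppose that every node receives from at least $\kappa$ others and that $\rank H_i\geq\rho$ for all $i$. For every $\alpha\geq0$, omniscience at rate $\alpha$ is achievable with all local orders equal to
\[
k:=\max\Big\{g,\ \Big\lceil\frac{n-\rho}{\kappa+1}\Big\rceil\Big\},
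\]
where each node broadcasts only its $k$-dimensional state.
\end{corollary}

\begin{proof}
For $q_j=z_j$ we have $\rank W_S(U)=k|\bar S|+\rank H_SU$. Condition \eqref{R1} holds because $k|\mathcal N_i|\geq n-\rho\geq d-\rank H_iV$. For nonempty $S\neq\mathcal N$, strong connectivity gives $\partial S\neq\emptyset$, so \eqref{R2} follows from $k\geq g$. For $S=\mathcal N$, it follows from observability, which gives $\rank HV_\lambda=g_\lambda$. Apply Lemma~\ref{suff}.
\end{proof}

For cyclic $A$, local order $\lceil n/2\rceil$ therefore suffices on every strongly connected graph with $N\geq2$. First-order nodes with scalar messages suffice once $\kappa\geq n-1$.

\begin{corollary}\label{compress}
Let $(H,A)$ be observable and $\mathcal G$ strongly connected, and put
\[
m^*:=\max_{i\in\mathcal N,\ \lambda\in\sigma(A)}\dim(\mathcal X_\lambda\cap\ker H_i)\leq g .
\]
\begin{itemize}
\item[(a)] For every $\alpha\geq0$ there are matrices $L_i$, $M_i$ and $K_i$, with $K_i\in\mathbb R^{m^*\times n}$, such that
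\begin{equation}\label{luen}
\dot{\hat x}_i=A\hat x_i+L_i(y_i-H_i\hat x_i)+M_i\sum_{j=1}^Na_{ij}K_j(\hat x_j-\hat x_i),\qquad i\in\mathcal N,
\end{equation}
achieves omniscience at rate $\alpha$. Node $j$ transmits only $K_j\hat x_j\in\mathbb R^{m^*}$.
\item[(b)] Every rate is also achievable over the weighted-sum channel of dimension $m^*$ with local outputs and orders $\nu_i=n-\rank H_i$.
\item[(c)] If $\Lambda=\sigma(A)$, no observer of any order achieves rate $\alpha$ over a weighted-sum channel of dimension less than $m^*$, and none with local outputs does so with $\nu_i<n-\rank H_i$ for some $i$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a) and (b) we may increase $\alpha$, so assume $\Lambda=\sigma(A)$ and $V=I$. Use the weighted-sum channel of dimension $m^*$.

(a) Take $\nu_j=n$, $C_j=[I_{m^*}\ 0]$ and $D_j=0$. Then \eqref{R1} is immediate, and observability gives \eqref{R2} for $S=\mathcal N$. For any other nonempty $S$, choose $i\in S$ and $j\notin S$ with $a_{ij}>0$. In $W_S(V_\lambda)$, select the rows of $z_S$, $y_i$, $u_i$ and the columns of $z_S$, the plant and $z_j$. This gives the submatrix
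\[
\begin{bmatrix}I_{\nu(S)}&0&0\\0&H_iV_\lambda&0\\ \ast&0&a_{ij}C_j\end{bmatrix}.
\]
Its rank is $\nu(S)+\rank H_iV_\lambda+m^*\geq\nu(S)+g_\lambda$, so \eqref{R2} holds.

By Lemma~\ref{key}(b), we can choose $G$ such that $\sigma(F)\subset\{s\mid\mathrm{Re}\,s<-\alpha\}$ and every $Z_i:=J_iZ$ is invertible. Write $G_i=[G_{i1}\ G_{i2}\ G_{i3}]$ and put
\[
\hat x_i:=Z_i^{-1}z_i,\qquad L_i:=Z_i^{-1}G_{i2},\qquad M_i:=Z_i^{-1}G_{i3},\qquad K_i:=C_iZ_i .
\]
The $i$th block row of \eqref{syl} reads $Z_i^{-1}G_{i1}Z_i=A-L_iH_i-M_i\sum_ja_{ij}K_j$. This turns $\dot z_i=G_iw_i$ into \eqref{luen}. The errors are $\hat x_i-x=Z_i^{-1}J_i\varepsilon$, where $\varepsilon=z-Zx$ satisfies $\dot\varepsilon=F\varepsilon$.

(b) Condition \eqref{L1} holds with equality. For $\emptyset\neq S\neq\mathcal N$, strong connectivity gives $\rank B_{S,S^c}\geq m^*$, which implies \eqref{L2}. For $S=\mathcal N$, the right-hand side of \eqref{L2} is zero by observability.

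(c) The first claim follows from \eqref{C2} with $S=T=\{i\}$, and the second from \eqref{L1}.
\end{proof}

\begin{remark}
The observer of \cite{Han2019} has the form \eqref{luen} with $K_j=I_n$. For cyclic $A$, Corollary~\ref{compress} replaces its $n$-dimensional messages by scalars, with the same graph, weights, local orders and decay rate.
\end{remark}

\begin{remark}
The order found in \cite{Han2018} is minimal among observers with local outputs, but it can be far from minimal in the class \eqref{obs}. Let $(H,A)$ be observable, let $\Lambda=\sigma(A)$, and let $\mathcal G$ be strongly connected with all in- and out-degrees equal to $\kappa$. Suppose that the outputs $y_i$ are scalar, that $\rank H_{\mathcal N_i}=\kappa+1$ for all $i$, and that $k:=n/(\kappa+1)-1$ is an integer with $k\geq g$. Summing the first inequalities in \eqref{IP} gives $\nu\geq Nk$, and $\nu_i=k$ satisfies all of \eqref{IP}. The minimal total order is therefore exactly
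\[
N\Big(\frac n{\kappa+1}-1\Big),
\]
compared with $Nn$ in \cite{Han2019} and $N(n-1)$ in \cite{Han2018}.
\end{remark}

\begin{remark}
Here is an example that can be checked by hand. Let $A=\diag(\lambda_1,\lambda_2,\lambda_3)=\diag(0,1,2)$, let node $i$ measure the $i$th coordinate of $x$, and let $\mathcal G$ be the directed cycle on three nodes. With indices modulo $3$ and $\beta>\alpha+1$, take
\[
\dot z_i=-\beta z_i+y_i+z_{i-1}.
\]
The eigenvalues of $F$ have real part at most $1-\beta<-\alpha$. With $r_k:=(\lambda_k+\beta)^{-1}$, the solution of \eqref{syl} has entries $Z_{k+l,k}=r_k^{l+1}/(1-r_k^3)$ for $l=0,1,2$. The determinant of $O_i$ is a nonzero multiple of $r_{i-2}-r_{i-1}$, so $\hat x_i=O_i^{-1}\col(z_i,y_i,z_{i-1})$ achieves rate $\alpha$. The total order is $3$, against $9$ in \cite{Han2019} and $6$ in \cite{Han2018}. It is minimal, since $S=\{i\}$ and $\lambda=\lambda_{i+1}$ in \eqref{IP} give $\nu_{i-1}\geq1$.
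\end{remark}

\begin{remark}
Computing the minimal order is NP-hard, so a simple general formula should not be expected. Take $n=1$, $A=0$ and a connected undirected graph in which only node $r$ measures $x$. Then \eqref{IP} says that $\nu(\partial S)\geq1$ for all nonempty $S$ with $r\notin\bar S$. This holds exactly when $\mathcal D:=\{r\}\cup\{j\mid\nu_j\geq1\}$ is a connected dominating set. Indeed, if it is one, there is a path from $r$ to $S$ with all intermediate nodes in $\mathcal D$, and this path meets $\partial S$. If it is not, let $R$ be the component of $r$ in $\mathcal D$; then $S:=\mathcal N\setminus\bar R$ is nonempty and violates the inequality. Minimizing the order over $r$ and adding one thus gives the connected domination number, whose computation is NP-hard \cite{Garey1979}.
\end{remark}

\begin{remark}
The lower bounds concern time-invariant linear observers in which, as in \cite{Wang2018,Han2019,Han2018}, a received message is not forwarded instantaneously. The design is carried out off-line with knowledge of the whole network. It prescribes the decay rate, but not the exact spectrum as the higher-order design of \cite{Wang2018} does. The matrices $O_i$ produced by random gains can be ill-conditioned, and we make no claim about sensitivity to noise.
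\end{remark}

\section{Conclusions}

We have characterized the local orders and message dimensions with which a network of LTI observers can estimate the state of a linear plant at a prescribed rate. The only obstructions are a count of the signals available at each node and a cut condition for each eigenvalue. When neither is present, almost all encoders and sufficiently stable gains can be completed to an observer by static output maps. This determines the minimal order on any given graph, and it shows that scalar messages suffice for observable cyclic plants on strongly connected graphs. How to use the remaining freedom in the gains to reduce sensitivity to noise is left open.

\end{document}
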